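\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{maintheorem}{Theorem}

\DeclareMathOperator{\den}{den}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\hy}{\hat y}

\title[Laurent phenomenon for fractional weights]
{Laurent phenomenon and sign-coherence\\ for quivers with fractional weights}
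\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Laurent phenomenon of cluster algebras extends beyond integer exchange matrices. For a quiver with weights in $\Z[1/p]$, the usual exchange relations make sense over a perfect field of characteristic $p$. We prove that the resulting cluster variables have the Laurent property if and only if every weight in the mutation class is at least as large as its denominator. In that case we deduce that the quiver is totally sign-coherent and that its $g$-cones form a fan. This proves the sign-coherence conjectures of Akagi--Chen and Akagi--Yurikusa for these quivers, in every rank. For arbitrary rational weights, we also show that sign-coherence for one initial quiver forces every weight in the mutation class to be $1$ or at least $2$.
\end{abstract}

\maketitle

\section{Introduction}
A cluster algebra, as defined by Fomin and Zelevinsky \cite{FZ02}, is generated by rational functions that are produced from an integer matrix by repeated mutation. Two theorems underlie most of the theory. The \emph{Laurent phenomenon} \cite{FZ02} states that these functions are Laurent polynomials in every cluster. The \emph{sign-coherence} of $c$-vectors and $g$-vectors \cite{DWZ10,GHKK18} controls their leading terms, and leads to the tropical dualities of \cite{NZ12} and to the $g$-fan.

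The mutation of matrices, $c$-vectors and $g$-vectors also makes sense for quivers with real weights. Felikson and Tumarkin \cite{FT23} classified the mutation-finite ones. Akagi and Chen characterized sign-coherence in rank $2$, and established it for finite Coxeter types \cite{AC25} and for cluster-cyclic quivers of rank $3$ \cite{AC25b}. Akagi and Yurikusa \cite{AY26} then developed the geometry of real $g$-fans, taking sign-coherence and a condition on coordinate axes as hypotheses. They say that a quiver has the \emph{totally DB2-property} if all weights below $2$ in its mutation class are of the form $2\cos(\pi/m)$. They conjecture that this necessary condition implies sign-coherence.

Less is known about cluster variables themselves. Exchange relations with real exponents have been studied as dynamical systems \cite{Lam18,MO24}, but their solutions are no longer Laurent polynomials. Akagi and Chen \cite[Section~1]{AC25} pose the problem of defining cluster algebras with non-integer weights in a way that is compatible with the Laurent phenomenon.

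In this paper, we construct such cluster algebras by changing the characteristic and keeping the exchange relations. Let $p$ be a prime. In a perfect field of characteristic $p$, every nonzero element has a well-defined $b$th power for $b\in\Z[1/p]$. A quiver with weights in $\Z[1/p]$ therefore has cluster variables, and we may ask whether they are Laurent polynomials with exponents in $\Z[1/p]$. Our first result answers this question completely. Write $\den(w)$ for the denominator of a rational number $w$, and put
\[
\W_p:=\{w\in\Z[1/p]\mid w\geq\den(w)\}.
\]
For example, $\W_2$ contains all positive integers and the numbers $5/2$, $7/2$ and $17/4$, but not $3/2$ or $9/4$.

\begin{maintheorem}[Theorem~\ref{thm:upper} and Corollary~\ref{cor:laurent}]\label{main:laurent}
Let $Q$ be a quiver with weights in $\Z[1/p]$. Its cluster pattern with principal coefficients in characteristic $p$ has the Laurent property if and only if every weight in the mutation class of $Q$ belongs to $\W_p$.
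\end{maintheorem}

For a single sequence of mutations, it suffices to impose the condition on the arrows at the mutated vertices. We call such a sequence \emph{admissible}. For instance, the recurrences
\[
z_{m+2}z_m=1+z_{m+1}^{5/2}
\qquad\text{and}\qquad
z_{m+4}z_m=z_{m+1}z_{m+3}+z_{m+2}^{5/2}
\]
have the Laurent property in characteristic $2$. These examples are not rescalings of integer skew-symmetrizable matrices, since $(5/2)^2\notin\Z$.

Theorem~\ref{main:laurent} has consequences for real $c$-vectors and $g$-vectors in which no field appears.

\begin{maintheorem}[Theorem~\ref{thm:sc} and Corollary~\ref{cor:fan}]\label{main:sc}
Along every admissible sequence, all $c$-vectors and $g$-clusters are sign-coherent, and every $c$-vector on a coordinate axis has length $1$. In particular, if every weight in the mutation class of $Q$ belongs to $\W_p$, then $Q$ is totally sign-coherent and its $g$-cones form a simplicial fan.
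\end{maintheorem}

Thus the conjecture of \cite{AY26}, and also \cite[Conjectures~5.1 and~5.3]{AC25}, hold for these quivers. They need not be acyclic, and the weights $0$ and $1$ may occur together with fractional weights. Indeed, every integer quiver is a full subquiver of a non-integer example; see Example~\ref{ex:glue}.

Akagi and Yurikusa also expect that sign-coherence for a single initial quiver implies the totally DB2-property. We prove this for all rational weights.

\begin{maintheorem}[Theorem~\ref{thm:angles}]\label{main:angles}
Let $Q$ be a real-weighted quiver whose $c$-vectors are sign-coherent. Then every weight below $2$ in its mutation class is $2\cos(r\pi)$ for some $r\in\mathbb Q$. If the weights of $Q$ are rational, then $Q$ has the totally DB2-property.
\end{maintheorem}

We do not prove the conjecture of \cite{AY26} in general. Our argument does not apply to irrational weights, and by Theorem~\ref{main:laurent} the Laurent property on which it rests fails for weights with $2<w<\den(w)$.

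The proof of Theorem~\ref{main:laurent} follows the strategy of Berenstein, Fomin and Zelevinsky \cite{BFZ05}, who showed that upper bounds are invariant under mutation. As in Gross, Hacking and Keel \cite{GHK15}, we view this as the invariance of certain divisors, which we describe by valuations. The new point is that mutation across an arrow of non-integer weight $w$ perturbs the equation of such a divisor in order exactly $w/\den(w)$. The divisor survives precisely when this order is at least $1$. For Theorem~\ref{main:sc}, we restrict $F$-polynomials to the coordinate axes and read off the signs of $g$-vectors from the Laurent property. We pass to $c$-vectors by the induction of Nakanishi and Zelevinsky \cite{NZ12}. This proof uses neither the representations of \cite{DWZ10} nor the scattering diagrams of \cite{GHKK18}, both of which are defined for integer matrices.

Section~\ref{sec:laurent} defines cluster variables with fractional exponents, states the Laurent theorem and gives examples. Sections~\ref{sec:sc} and~\ref{sec:db2} prove Theorems~\ref{main:sc} and~\ref{main:angles}. The Laurent theorem is proved in Section~\ref{sec:proof}.

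\section{Weighted quivers and the Laurent property}\label{sec:laurent}
\subsection{Weighted quivers and admissible sequences}
We identify a \emph{weighted quiver} $Q$ on $\{1,\dots,n\}$ with a real skew-symmetric matrix $B=(b_{ij})$, where $b_{ij}>0$ records an arrow $j\to i$ of weight $b_{ij}$. The opposite quiver has matrix $-B$. Put $[a]_+=\max\{a,0\}$. The mutation $\mu_k$ is given by
\begin{equation}\label{eq:mutation}
b'_{ij}=
\begin{cases}
-b_{ij}&\text{if }k\in\{i,j\},\\
b_{ij}+b_{ik}[\varepsilon b_{kj}]_++[-\varepsilon b_{ik}]_+b_{kj}&\text{otherwise},
\end{cases}
\end{equation}
which does not depend on $\varepsilon\in\{\pm1\}$. We apply the same formula to $2n\times n$ matrices, starting from $\widetilde B=\binom{B}{I_n}$.

Fix a prime $p$ and put $\Lambda=\Z[1/p]$. If the weights of $Q$ lie in $\Lambda$, then so do all weights in its mutation class.

\begin{definition}
Let $Q$ have weights in $\Lambda$, let $\bk=(k_1,\dots,k_d)$ be a sequence of vertices, and put $Q^0=Q$ and $Q^r=\mu_{k_r}(Q^{r-1})$. We call $\bk$ \emph{admissible} if, for each $r$, all arrows of $Q^{r-1}$ incident to $k_r$ have weights in $\W_p$. We call $Q$ \emph{totally admissible} if every weight in its mutation class lies in $\W_p$.
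\end{definition}

Every element of $\W_p$ is either $1$ or at least $2$. Hence totally admissible quivers have the totally DB2-property.

\subsection{Cluster variables in characteristic \texorpdfstring{$p$}{p}}
Let $K$ be the perfect closure of $\F_p(x_1,\dots,x_{2n})$. Since $p$th roots in $K$ exist and are unique, $K^\times$ is a $\Lambda$-module. A \emph{coordinate system} is a tuple of $2n$ elements generating a subfield whose perfect closure is $K$. A \emph{monomial} in a coordinate system always has exponents in $\Lambda$. Distinct monomials are linearly independent over $\F_p$, as one sees by applying a power of the Frobenius map.

Let $Q$ have weights in $\Lambda$. A \emph{seed} is a pair $\Sigma=((b_{ij}),(x_1,\dots,x_{2n}))$ obtained by mutations from $\widetilde B$ and the initial coordinate system. The mutation at $k\leq n$ changes the matrix by \eqref{eq:mutation} and replaces $x_k$ by $x_k'$, where
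\begin{equation}\label{eq:exchange}
x_kx_k'=\prod_{i=1}^{2n}x_i^{[b_{ik}]_+}+\prod_{i=1}^{2n}x_i^{[-b_{ik}]_+}
=(1+\hy_k)\prod_{i=1}^{2n}x_i^{[-b_{ik}]_+},
\qquad \hy_k:=\prod_{i=1}^{2n}x_i^{b_{ik}}.
\end{equation}
The first $n$ elements of a seed are its \emph{cluster variables}.

Formula \eqref{eq:mutation} multiplies the matrix on both sides by matrices invertible over $\Lambda$. Therefore, in every seed,
\begin{equation}\label{eq:primitive}
\text{the columns of $(b_{ij})$ form part of a basis of $\Lambda^{2n}$.}
\end{equation}
In particular $1+\hy_k\neq0$, and mutation takes coordinate systems to coordinate systems. Substituting \eqref{eq:mutation} and \eqref{eq:exchange} gives the usual rule for mutation at $j\neq k$:
\begin{equation}\label{eq:yhat}
\hy_k'=\hy_k\,\hy_j^{[b_{jk}]_+}(1+\hy_j)^{-b_{jk}}.
\end{equation}

Let $L(\Sigma)$ be the $\F_p$-span of the monomials in the coordinate system of $\Sigma$. This ring is closed under $p$th roots, and hence under all powers with nonnegative exponent in $\Lambda$. Following \cite{BFZ05}, put
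\[
U(\Sigma):=L(\Sigma)\cap\bigcap_{k=1}^nL(\mu_k\Sigma).
\]
We say that $Q$ has the \emph{Laurent property} if all its cluster variables lie in $L(\Sigma)$ for every seed $\Sigma$.

\begin{lemma}\label{lem:divisible}
Let $L_0\subseteq L(\Sigma)$ be spanned by the monomials not involving $x_k$, and let $z=\sum_az_ax_k^a$ with $z_a\in L_0$. Then $z\in L(\mu_k\Sigma)$ if and only if $(1+\hy_k)^{-a}$ divides $z_a$ in $L_0$ for every $a<0$. Moreover, $x_k$ and $x_k'$ lie in $U(\Sigma)$ for every $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:exchange}, the coefficient of $(x_k')^{-a}$ in $z$ is $z_a(1+\hy_k)^a$ times a monomial of $L_0$. This proves the criterion. The second assertion follows, since neither $x_k$ nor $x_k'$ involves a negative power of $x_j$ for $j\neq k$.
\end{proof}

Our first main result is the following. It is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:upper}
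Let $\Sigma$ be a seed, and let $j\leq n$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $|b_{jk}|\in\W_p\cup\{0\}$ for all $k\leq n$, then $U(\Sigma)=U(\mu_j\Sigma)$.
\item If $|b_{jk}|\notin\W_p\cup\{0\}$ for some $k\leq n$, then the $k$th cluster variable of $\mu_k\mu_j\Sigma$ does not lie in $L(\mu_k\Sigma)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:laurent}
Let $\Sigma$ be obtained from the initial seed $\Sigma_0$ by an admissible sequence. Then the cluster variables of $\Sigma$ and of every $\mu_k\Sigma$ lie in $U(\Sigma_0)$. Moreover, $Q$ has the Laurent property if and only if it is totally admissible.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:upper}(1) gives $U(\Sigma)=U(\Sigma_0)$, so the first assertion follows from Lemma~\ref{lem:divisible}. If $Q$ is totally admissible, then $U(\Sigma)$ is independent of $\Sigma$ and contains every cluster variable. Otherwise, Theorem~\ref{thm:upper}(2) applies to some seed.
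\end{proof}

\subsection{Examples}
Setting $x_{n+1}=\dots=x_{2n}=1$ defines a ring homomorphism on $L(\Sigma_0)$ that commutes with $p$th roots. Hence Corollary~\ref{cor:laurent} also gives the Laurent property for the coefficient-free recurrences in the next two examples.

\begin{example}
An arrow of weight $5/2$ is totally admissible for $p=2$, and gives the recurrence $z_{m+2}z_m=1+z_{m+1}^{5/2}$. Using $(1+u)^{5/2}=(1+u^2)(1+u^{1/2})$ and $1+z_2^{5/2}=z_1z_3$, we find
\[
z_5=\frac{z_2^{5/2}+(1+z_3^{5/2})^{5/2}}{z_2^{5/2}z_3}
=z_2^{-5/2}\bigl(z_1+z_3^{1/4}+z_3^4+z_3^{21/4}\bigr).
\]
This is a Laurent polynomial in $z_1$ and $z_2$. The smallest exponent of $z_3$ that remains is $w/\den(w)-1=1/4$. For $w=3/2$, the same computation leaves the exponent $-1/4$.
\end{example}

\begin{example}
Let $a,c\in\W_p$, and consider the Somos-type matrix of Fordy and Marsh \cite{FM11}:
\[
B=\begin{bmatrix}
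0&-a&c&-a\\
a&0&-a(1+c)&c\\
-c&a(1+c)&0&-a\\
a&-c&a&0
\end{bmatrix}.
\]
After mutation at $1$, listing the vertices in the order $2,3,4,1$ gives $B$ again. Thus the sequence $1,2,3,4,1,2,\dots$ is admissible. It follows that every term of the recurrence
\[
z_{m+4}z_m=(z_{m+1}z_{m+3})^a+z_{m+2}^c
\]
is a Laurent polynomial in $z_1,\dots,z_4$ in characteristic $p$.
\end{example}

\begin{example}
Put $h(w)=w/\den(w)$. Consider a directed triangle with weights in $\Lambda$, each of which satisfies $h\geq2$ and is at most half the product of the other two. For $p=2$, the weights $(9/2,11/2,13/2)$ are an instance. Such a triangle is totally admissible.

Indeed, a mutation replaces a weight $c\leq ab/2$ by $c'=ab-c\geq ab/2\geq\max\{a,b,c\}$, and the triangle remains directed. Since $\den(c')\leq\max\{\den(a)\den(b),\den(c)\}$, we have $h(c')\geq\min\{h(a)h(b)/2,h(c)\}\geq2$. Also $a\leq bc'/2$ and $b\leq ac'/2$. Hence the argument can be repeated along any sequence without immediate repetitions.
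\end{example}

\begin{example}\label{ex:glue}
Suppose that the weights of $Q$ are integers, except for some arrows of weight $p+p^{-1}$ that lie on no directed cycle. Then $Q$ is totally admissible.

To see this, replace each exceptional arrow by two arrows of degrees $1$ and $-1$, and each arrow of integer weight $w$ by $w$ arrows of degree $0$. This quiver has a nondegenerate potential over $\mathbb C$ \cite[Corollary~7.4]{DWZ08}, which is automatically homogeneous of degree $0$. Mutation of such a potential can be carried out homogeneously \cite{AO14,IK18}: reversing an arrow negates its degree, degrees add under composition, and the $2$-cycles removed have degree $0$. By nondegeneracy, no $2$-cycle ever remains. Thus the polynomials $\sum_{\alpha\colon j\to i}q^{\deg\alpha}$ remain invariant under $q\mapsto q^{-1}$, and their values at $q=p$ are the weights in the mutation class of $Q$. If such a polynomial has top degree $m$, then its value is at least $p^m$ and has denominator at most $p^m$.
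\end{example}

\section{Sign-coherence and \texorpdfstring{$g$}{g}-fans}\label{sec:sc}
\subsection{\texorpdfstring{$c$}{c}-vectors and \texorpdfstring{$g$}{g}-vectors}
Let $Q$ be a weighted quiver with matrix $B_0$. Mutation of $\binom{B_0}{I_n}$ along $\bk=(k_1,\dots,k_d)$ gives a matrix $\binom{B_d}{C(\bk)}$. The columns $\mathbf c_j$ of $C(\bk)$ are the \emph{$c$-vectors}. The \emph{$g$-vectors} are the columns $\mathbf g_j$ of a matrix $G(\bk)=(g_{ij})$. This matrix is initially $I_n$, and mutation at $k$ replaces $\mathbf g_k$ by
\[
\mathbf g_k'=-\mathbf g_k+\sum_{j=1}^n[b_{jk}]_+\mathbf g_j-B_0[\mathbf c_k]_+.
\]
A vector is \emph{sign-coherent} if it has no two entries of opposite signs. The $g$-cluster $\{\mathbf g_1,\dots,\mathbf g_n\}$ is \emph{sign-coherent} if every row of $G(\bk)$ is. As in \cite{AY26}, we call $Q$ \emph{totally sign-coherent} if all $c$-vectors and $g$-clusters are sign-coherent for every initial quiver in its mutation class.

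For $\varepsilon\in\{\pm1\}$, let $E_r(\varepsilon)$ be the matrix that agrees with $I_n$ outside row $k_r$, and whose $k_r$th row is $-\e_{k_r}^{\mathsf T}+[\varepsilon\e_{k_r}^{\mathsf T}B_{r-1}]_+$. Then
\begin{equation}\label{eq:E}
E_r(\varepsilon)^2=I_n,\quad
E_r(\varepsilon)E_r(-\varepsilon)=I_n+\varepsilon\e_{k_r}\e_{k_r}^{\mathsf T}B_{r-1},\quad
B_r=E_r(\varepsilon)^{\mathsf T}B_{r-1}E_r(\varepsilon).
\end{equation}
Suppose that the $c$-vector mutated at step $r$ is sign-coherent, with sign $\varepsilon_r$, for each $r\leq d$. Induction on $d$ gives the standard formulas \cite{NZ12,AC25}
\begin{equation}\label{eq:CG}
C=E_1(\varepsilon_1)\cdots E_d(\varepsilon_d),\quad
G^{\mathsf T}=C^{-1},\quad
B_d=C^{\mathsf T}B_0C,\quad
GB_d=B_0C
\end{equation}
for $C=C(\bk)$ and $G=G(\bk)$. If in addition $\mathbf c_k$ is sign-coherent with sign $\varepsilon$, then
\begin{equation}\label{eq:g}
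\mathbf g_k'=-\mathbf g_k+\sum_{j=1}^n[-\varepsilon b_{jk}]_+\mathbf g_j.
\end{equation}

We write $\bk^\vee$ for the sequence $(k_d,\dots,k_1)$ with initial matrix $-B_d$. If $\bk$ is admissible, then so are $\bk^\vee$ and all consecutive subsequences of $\bk$, each taken with its own initial quiver.

\subsection{\texorpdfstring{$F$}{F}-polynomials on the coordinate axes}
In the rest of this section, $x_i$ and $\hy_i$ refer to the initial seed $\Sigma_0$. The elements $x_1,\dots,x_n,\hy_1,\dots,\hy_n$ form a basis of its group of monomials. Let $P$ be the span of the monomials in $\hy_1,\dots,\hy_n$ with nonnegative exponents. For $F\in P$, let $F|_i$ be the result of setting $\hy_j=0$ for all $j\neq i$. The following lemma adapts the separation formula of \cite{FZ07}.

\begin{lemma}\label{lem:F}
Let $\Sigma$ be reached by an admissible sequence along which all $c$-vectors, including those of $\Sigma$, are sign-coherent. Suppose that the cluster variables of $\Sigma$ are $x^{\mathbf g_j}F_j$, where $F_j\in P$ has constant term $1$. Let $k$ be any vertex, and let $\varepsilon$ be the sign of $\mathbf c_k$. Then the new cluster variable of $\mu_k\Sigma$ is $x^{\mathbf g_k'}F_k'$, where $F_k'\in P$ has constant term $1$ and
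\begin{equation}\label{eq:F}
F_kF_k'=\prod_{j=1}^nF_j^{[-\varepsilon b_{jk}]_+}
+\hy^{\varepsilon\mathbf c_k}\prod_{j=1}^nF_j^{[\varepsilon b_{jk}]_+}.
\end{equation}
Moreover, $(1+\hy_i)^{[-g'_{ik}]_+}$ divides $F_k'|_i$ in $P$ for every $i$.
\end{lemma}

\begin{proof}
By $GB_d=B_0C$, the $k$th $\hy$-variable of $\Sigma$ is $Y=\hy^{\mathbf c_k}\prod_jF_j^{b_{jk}}$. Since $[-\varepsilon\mathbf c_k]_+=0$, the exchange binomial equals
\[
(1+Y^\varepsilon)\prod_{j=1}^n(x^{\mathbf g_j}F_j)^{[-\varepsilon b_{jk}]_+}.
\]
Together with \eqref{eq:g}, this shows that the new variable is $x^{\mathbf g_k'}F_k'$, with $F_k'\in K$ given by \eqref{eq:F}. By Corollary~\ref{cor:laurent}, this variable lies in $U(\Sigma_0)$. In particular $F_k'\in L(\Sigma_0)$.

The lowest and the highest exponent of any coordinate are additive under multiplication. Consequently, if $H\in L(\Sigma_0)$ and $FH\in P$ for some $F\in P$ with constant term $1$, then $H\in P$. Thus $F_k'\in P$, and its constant term is $1$ by \eqref{eq:F}.

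Finally, grade $L(\Sigma_0)$ by the exponents of the $x_{n+j}$ with $j\neq i$. The degree zero part of the new variable is $x^{\mathbf g_k'}F_k'|_i$, and all its terms have exponent $g'_{ik}$ in $x_i$. Since $1+\hy_i$ is homogeneous of degree zero, the divisibility in Lemma~\ref{lem:divisible} for the vertex $i$ passes to this part. The resulting quotient of $F_k'|_i$ lies in $P$ by the preceding paragraph.
\end{proof}

\subsection{Sign-coherence along admissible sequences}
\begin{theorem}\label{thm:sc}
For every admissible sequence $\bk$, the following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The rows of $G(\bk)$ are sign-coherent.
\item The resulting cluster variables are $x^{\mathbf g_j}F_j$, where $F_j\in P$ and $F_j|_i=(1+\hy_i)^{[-g_{ij}]_+}$ for all $i,j$.
\item $C(\bk^\vee)=C(\bk)^{-1}$.
\item The columns of $C(\bk)$ are sign-coherent.
\item Every column of $C(\bk)$ that lies in $\R\e_i$ equals $\pm\e_i$.
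\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the length $d$, for all initial quivers at once. The case $d=0$ is clear. Let $d\geq1$ and $k=k_d$. By (4) for shorter sequences, \eqref{eq:CG} holds for all admissible sequences of length at most $d$.

\medskip
\noindent\emph{Step 1: statements \textup{(1)} and \textup{(2)}.}
Apply Lemma~\ref{lem:F} to the seed reached after $d-1$ steps, and fix $i$.

Suppose that $\mathbf c_k\in\R\e_i$. Then $\mathbf c_k=\varepsilon\e_i$ by (5), so row $i$ of $G$ is $\varepsilon\e_k^{\mathsf T}$ by \eqref{eq:CG}. By \eqref{eq:g}, the new row is $-\varepsilon\e_k^{\mathsf T}$, which is sign-coherent. Since $F_j|_i=1$ for $j\neq k$, equation \eqref{eq:F} gives $F_k|_i\,F_k'|_i=1+\hy_i$. Hence $F_k'|_i=(1+\hy_i)^{[\varepsilon]_+}$, as required.

Otherwise, the second term of \eqref{eq:F} restricts to zero, and
\[
F_k'|_i=(F_k|_i)^{-1}\prod_j(F_j|_i)^{[-\varepsilon b_{jk}]_+}.
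\]
If row $i$ of $G$ is nonnegative, then $F_k'|_i=1$, and the divisibility in Lemma~\ref{lem:F} forces $g'_{ik}\geq0$. If the row is nonpositive, then \eqref{eq:g} gives $F_k'|_i=(1+\hy_i)^{-g'_{ik}}$. Since this element lies in $P$, we have $g'_{ik}\leq0$. In both cases, (1) and (2) follow.

\medskip
\noindent\emph{Step 2: statements \textup{(3)} and \textup{(4)}.}
We argue as in \cite{NZ12}. Row $k_r$ of $-B_r$ equals row $k_r$ of $B_{r-1}$, so the factors in \eqref{eq:CG} for $\bk^\vee$ are again of the form $E_r(\pm1)$. For $d=1$, both $C$-matrices equal the involution $E_1(1)$.

Let $d\geq2$ and $i=k_1$. Let $M$ be the $C$-matrix of $(k_2,\dots,k_{d-1})$ with initial matrix $B_1$. By induction, $M^{-1}\e_i$ and $M\e_k$ are sign-coherent. Let $\alpha$ and $\beta$ be their signs. Applying (3) to $(k_1,\dots,k_{d-1})$ and to $(k_2,\dots,k_d)$, we obtain
\[
C(\bk)=E_1(\alpha)ME_d(\beta'),\qquad
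C(\bk^\vee)^{-1}=E_1(\alpha')ME_d(\beta),
\]
where $\beta'$ is the sign of $E_1(\alpha)M\e_k$ and $\alpha'$ is the sign of $E_d(\beta)M^{-1}\e_i$.

If $M\e_k\notin\R\e_i$, then also $M^{-1}\e_i\notin\R\e_k$. Since $E_1(\alpha)$ changes only the $i$th coordinate of a vector and $E_d(\beta)$ only the $k$th, we have $\beta'=\beta$ and $\alpha'=\alpha$. This gives (3).

Otherwise, $M\e_k=\beta\e_i$ by (5). Then $\alpha=\beta$ and $\alpha'=\beta'=-\beta$, and (3) is equivalent to
\[
ME_d(-\beta)E_d(\beta)=E_1(\beta)E_1(-\beta)M.
\]
By \eqref{eq:E}, this says that $-M\e_k\e_k^{\mathsf T}B_{d-1}=\e_i\e_i^{\mathsf T}B_0M$. The latter equality follows from $B_{d-1}=M^{\mathsf T}B_1M$ and $\e_i^{\mathsf T}B_1=-\e_i^{\mathsf T}B_0$.

Thus (3) holds, and so $C(\bk)=G(\bk^\vee)^{\mathsf T}$. Now (4) follows from Step~1 applied to $\bk^\vee$.

\medskip
\noindent\emph{Step 3: statement \textup{(5)}.}
Suppose that column $\ell$ of $C(\bk)$ is $\varepsilon\lambda\e_i$, where $\varepsilon=\pm1$ and $\lambda>0$. Then row $i$ of $G(\bk)$ is $\varepsilon\lambda^{-1}\e_\ell^{\mathsf T}$. By Steps~1 and~2, Lemma~\ref{lem:F} applies to the final seed and the vertex $\ell$, and gives
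\[
F_\ell|_i\,F_\ell'|_i=1+\hy_i^\lambda.
\]
One of $g_{i\ell}$ and $g'_{i\ell}=-g_{i\ell}$ equals $-\lambda^{-1}$. By (2) and Lemma~\ref{lem:F}, it follows that $(1+\hy_i)^{1/\lambda}$ divides $1+\hy_i^\lambda$. Comparing degrees gives $\lambda\geq1$. By (3), column $i$ of $C(\bk^\vee)$ is $\varepsilon\lambda^{-1}\e_\ell$, so the same argument gives $\lambda^{-1}\geq1$. Hence $\lambda=1$.
\end{proof}

\begin{corollary}\label{cor:fan}
Let $Q$ be totally admissible. Then $Q$ is totally sign-coherent and, for every initial quiver in its mutation class, each $c$-vector in $\R\e_i$ equals $\pm\e_i$. The cones spanned by subsets of the $g$-clusters of $Q$ form a simplicial fan.
\end{corollary}

\begin{proof}
Every sequence starting at a quiver in the mutation class is admissible, so Theorem~\ref{thm:sc} gives the first two properties. For any weighted quiver, these two properties imply that the cones form a fan \cite[Proposition~6.6]{AC25}. The fan is simplicial by \eqref{eq:CG}.
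\end{proof}

The first two properties in Corollary~\ref{cor:fan} are exactly the standing assumption of \cite[Section~4]{AY26}. The results proved there on projections, completeness and density of $g$-fans therefore apply to all totally admissible quivers.

\section{Sign-coherence and the DB2-property}\label{sec:db2}
In this section, the weights are arbitrary positive real numbers. We use the description of tropical rank $2$ mutation by a rotation; compare \cite{MO24}.

\begin{theorem}\label{thm:angles}
Suppose that all $c$-vectors for the initial quiver $Q$ are sign-coherent. If $2\cos\theta$, with $0<\theta<\pi/2$, is a weight in its mutation class, then $\theta/\pi$ is rational. If the weights of $Q$ are rational, then $Q$ has the totally DB2-property.
\end{theorem}

\begin{proof}
Choose a mutation of $\widetilde B$ with $b_{ij}=2\cos\theta$, and mutate alternately at $i$ and $j$. As observed in \cite[Section~3]{AY26}, the $c$-vectors at these two vertices are, up to sign, the vectors
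\begin{equation}\label{eq:v}
\mathbf v_{-1}=-\mathbf c_j,\qquad
\mathbf v_0=\mathbf c_i,\qquad
\mathbf v_{r+1}=2\cos\theta\,[\mathbf v_r]_+-\mathbf v_{r-1}.
\end{equation}
Any two consecutive ones are linearly independent by \eqref{eq:CG}. For $\mathbf a\in\R_{>0}^n$, put $a_r=\mathbf a\cdot\mathbf v_r$. By sign-coherence, these numbers are nonzero, they satisfy the recursion in \eqref{eq:v}, and their signs do not depend on $\mathbf a$. They are not all negative, so after shifting the indices we may assume that $a_0>0$. Write
\[
(a_{-1},a_0)=\rho\bigl(\sin(\varphi-\theta),\sin\varphi\bigr),
\qquad \rho>0,\quad 0<\varphi<\pi.
\]
As $\mathbf a$ varies, $\varphi$ takes all values in some nonempty open interval. We discard the countably many values for which $\varphi+N\theta\in\pi\Z$ for some $N\geq0$.

Suppose that $(a_{r-1},a_r)=\rho(\sin(\psi-\theta),\sin\psi)$ with $0<\psi<\pi$. Then $a_{r+1}=\rho\sin(\psi+\theta)$. If $\psi+\theta<\pi$, then $(a_r,a_{r+1})$ has the same form with angle $\psi+\theta$. If $\psi+\theta>\pi$, then $a_{r+1}$ and $a_{r+2}=-a_r$ are negative, and $(a_{r+2},a_{r+3})=(-a_r,-a_{r+1})$ has the same form with angle $\psi+\theta-\pi$. Hence the signs of the $a_r$ determine $\lfloor(\varphi+N\theta)/\pi\rfloor$ for all $N\geq0$.

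If $\theta/\pi$ were irrational, then the multiples of $\theta$ would be dense modulo $\pi$, and these integers would determine $\varphi$. This is impossible, since the signs do not depend on $\mathbf a$.

Thus $2\cos\theta$ is an algebraic integer in the interval $(0,2)$. If the weights of $Q$ are rational, then it is also rational, and so it equals $1=2\cos(\pi/3)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:proof}
\subsection{Valuations attached to a seed}
Fix a seed $\Sigma$ with coordinates $x_1,\dots,x_{2n}$ and a vertex $k\leq n$. Put
\[
s_k:=\frac{1+\hy_k}{x_k}.
\]
By \eqref{eq:exchange}, $x_k'$ is the product of $s_k$ and a monomial in the $x_i$ with $i\neq k$. We use the characterization in the next lemma to compare different seeds.

\begin{lemma}\label{lem:valuation}
There is a unique valuation $\nu=\nu_k^\Sigma\colon K^\times\to\R$ with the following properties.
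\begin{enumerate}[label=\textup{(V\arabic*)}]
\item $\nu(x_k)=1$, $\nu(s_k)=0$, and $\nu(x_i)=0$ for $i\neq k$.
\item The residues of the $x_i$ with $i\neq k$ generate a field $\kappa$ of transcendence degree $2n-2$ over $\F_p$, and the residue of $s_k$ is transcendental over $\kappa$.
\end{enumerate}
It is nonnegative on $L(\mu_k\Sigma)$, and
\begin{equation}\label{eq:cut}
L(\Sigma)\cap L(\mu_k\Sigma)=\{z\in L(\Sigma)\mid\nu(z)\geq0\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:primitive}, and since $\Lambda$ is a principal ideal domain, we can extend $\hy_k$ to a basis $\hy_k,w_3,\dots,w_{2n}$ of the group of monomials in the $x_i$ with $i\neq k$. Since $\hy_k=-1+x_ks_k$, the tuple $(x_k,s_k,w_3,\dots,w_{2n})$ is a coordinate system. The order of vanishing in $x_k$ with respect to these coordinates is a valuation satisfying (V1) and (V2).

Conversely, let $\nu$ satisfy (V1) and (V2). The residue of $\hy_k$ is $-1$, so the residues of $s_k,w_3,\dots,w_{2n}$ are algebraically independent. Hence $\nu$ agrees with the order of vanishing in $x_k$ on polynomials in these coordinates. This determines $\nu$ on $K$.

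All coordinates of $\mu_k\Sigma$ have valuation $0$, so $\nu\geq0$ on $L(\mu_k\Sigma)$. To finish the proof of \eqref{eq:cut}, let $z=\sum_az_ax_k^a$ be as in Lemma~\ref{lem:divisible}, with all $z_a$ nonzero. For large $N$, each $z_a$ is a Laurent polynomial in $\hy_k^{1/p^N}$ and the $w_i^{1/p^N}$. Since $1+\hy_k^{1/p^N}=(1+\hy_k)^{1/p^N}$, we can write $z_a=(1+\hy_k)^{m_a}h_a$, where $m_a\geq0$ and $h_a\in L_0$ does not vanish identically at $\hy_k=-1$. Then
\[
z=\sum_ax_k^{a+m_a}s_k^{m_a}h_a.
\]
Terms with the same value of $a+m_a$ have different exponents $m_a$, so their leading coefficients cannot cancel by (V2). Therefore $\nu(z)=\min_a(a+m_a)$. This is nonnegative exactly when the criterion in Lemma~\ref{lem:divisible} holds.
\end{proof}

\subsection{Mutation of the valuations}
\begin{proposition}\label{prop:key}
Let $j,k\leq n$ be distinct, and put $\Sigma'=\mu_j\Sigma$ and $b=|b_{jk}|$. Let $s_k'=(1+\hy_k')/x_k$ be the element attached to $\Sigma'$ and $k$. If $b\in\W_p\cup\{0\}$, then $\nu_k^{\Sigma'}=\nu_k^\Sigma$. Otherwise, $\nu_k^\Sigma(s_k')<0$.
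\end{proposition}

\begin{proof}
Put $\nu=\nu_k^\Sigma$. We first show that $\nu(x_jx_j')=0$, and that the residue of $x_jx_j'$ is algebraic over the field generated by the residues of the $x_i$ with $i\neq j,k$.

If $b=0$, then the exchange binomial at $j$ involves only these $x_i$. By \eqref{eq:primitive}, $\hy_j$ is not a power of $\hy_k$. Its residue is therefore, up to sign, a nonconstant monomial in the residues of the $w_i$. Hence $\nu(1+\hy_j)=0$, and the claim follows. If $b>0$, let $u$ be whichever of $\hy_j^{\pm1}$ contains $x_k$ with positive exponent. Then
\[
u=x_k^bm,\qquad x_jx_j'=m'(1+u),
\]
where $m$ and $m'$ are monomials in the $x_i$ with $i\neq j,k$. Since $\nu(u)=b>0$, the claim follows again.

Consequently $\nu(x_j')=0$, and replacing $x_j$ by $x_j'$ does not change the algebraic closure of $\kappa$. By Lemma~\ref{lem:valuation}, we have $\nu=\nu_k^{\Sigma'}$ as soon as $s_k'$ has valuation $0$ and residue transcendental over $\kappa$. If $b=0$, then $s_k'=s_k$ by \eqref{eq:yhat}, and we are done.

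Let $b>0$. For either sign of $b_{kj}$, formula \eqref{eq:yhat} reads $\hy_k'=\hy_k(1+u)^{b_{kj}}$. Write $b_{kj}=Np^v$, where $N,v\in\Z$ and $p\nmid N$. Then $(1+u)^{b_{kj}}=(1+u^{p^v})^N$, and hence
\[
s_k'-s_k=\hy_k\,\frac{(1+u^{p^v})^N-1}{x_k}
=N\hy_k\,m^{p^v}x_k^{bp^v-1}\,(1+\eta),
\qquad \nu(\eta)>0.
\]
Thus $\nu(s_k'-s_k)=bp^v-1$. If $v\geq0$, then $b$ is a positive integer and $bp^v\geq1$. If $v<0$, then $bp^v=b/\den(b)$. In both cases, $b\in\W_p$ if and only if $bp^v\geq1$.

If $bp^v>1$, then $s_k'$ and $s_k$ have the same residue. If $bp^v=1$, then their residues differ by an element algebraic over $\kappa$. In either case, $s_k'$ has valuation $0$ and transcendental residue, so $\nu=\nu_k^{\Sigma'}$. If $bp^v<1$, then $\nu(s_k')=bp^v-1<0$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\Sigma'=\mu_j\Sigma$, so that $\mu_j\Sigma'=\Sigma$. By \eqref{eq:cut},
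\begin{align*}
U(\Sigma)&=\{z\in L(\Sigma)\cap L(\Sigma')\mid\nu_k^\Sigma(z)\geq0\text{ for all }k\neq j\},\\
U(\Sigma')&=\{z\in L(\Sigma)\cap L(\Sigma')\mid\nu_k^{\Sigma'}(z)\geq0\text{ for all }k\neq j\}.
\end{align*}
Under the hypothesis of (1), these sets coincide by Proposition~\ref{prop:key}.

For (2), the $k$th cluster variable of $\mu_k\Sigma'$ is the product of $s_k'$ and a monomial in the coordinates of $\Sigma'$ other than $x_k$. The proof of Proposition~\ref{prop:key} shows that $\nu_k^\Sigma$ vanishes on this monomial and is negative on $s_k'$. Since $\nu_k^\Sigma$ is nonnegative on $L(\mu_k\Sigma)$, the variable does not lie in that ring.
\end{proof}

\end{document}
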